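\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Lb}{\Lambda_b}
\newcommand{\Lc}{\Lambda_c}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mv}{m_{\rm vis}}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}

\title{Near-optimal spin measurements in $\Lambda_b^0\to\Lambda_c^+\mu^-\bar\nu_\mu$
decays without the neutrino ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
At a hadron collider the variables of the six-fold density of polarised
$\Lb\to\Lc\ell^-\bar\nu$ decays are known only up to a two-fold ambiguity.
We show that a single angle, which is free of this ambiguity, carries at least a
fraction $\kappa_b^2$ of all the information on a small transverse $\Lb$ polarisation.
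The analysing power $\kappa_b$ is derived exactly for all dimension-six operators
with left-handed neutrinos and any lepton mass. Its deficit is a sum of four squares,
and lattice form factors give $\kappa_b^2\simeq0.996$.
For the LHCb yields considered by Ferrillo, Mathad, Owen and Serra, the statistical
uncertainty on the polarisation falls from $0.13$ to $6.3\times10^{-4}$, which is
within $0.2\%$ of the limit for any analysis of that sample.
A second angle gives the $\Lc$ decay asymmetry near its statistical limit with no
information on the neutrino. An unambiguous triple product gives the imaginary part of
the right-handed Wilson coefficient to about $1.2\times10^{-3}$.
\end{abstract}

\tableofcontents

\section{Introduction}

The decay $\Lb\to\Lc\mu^-\bar\nu$ is abundant at the LHC, and both baryon spins leave
an imprint on its final state. It can therefore test the $b\to c\ell\nu$ interaction
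and also measure how $b$ baryons are polarised in production.
Ferrillo, Mathad, Owen and Serra~\cite{FMOS} derived its six-fold density in the presence
of new physics (NP). They projected an uncertainty of $0.13$ on the $\Lb$ polarisation
$P$ and of $0.003$ on the asymmetry parameter $\alpha$ of $\Lc\to pK_S^0$.
To improve on the first number they suggested a six-dimensional fit, for which they
expected to need the yields of the LHCb upgrades and a new treatment of the resolution.
The hadronic mode $\Lb\to J/\psi\Lambda$ determines $P$ to about
$0.04$--$0.06$~\cite{LHCbpol}.

The obstacle is the neutrino. The $\Lb$ flight direction fixes its transverse momentum,
but the longitudinal component has two solutions~\cite{Dambach,Galanti}.
The usual remedies are to choose a solution~\cite{Ciezarek} and to model the resulting
migration~\cite{FMOS,Hill,LHCbWC}.

Several ingredients of this paper are known. In free $b$-quark decay the antineutrino
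is a perfect spin analyser, and this remains approximately true for inclusive $\Lb$
decay~\cite{MW,CJKK}. Galanti et al.~\cite{Galanti} and Kats and Uzan~\cite{KU} use this
fact at the LHC. The latter obtain the statistical error $\sqrt{3/N}$ for $N$ events,
with the inclusive analysing power and before the unfolding that their reconstruction
requires. Falk and Neubert~\cite{FN} found that certain exclusive asymmetries have no
$1/m$ correction. The T-odd $\Lc$ polarisation is a known probe of weak
phases~\cite{Boer,Geng,Li}, and LHCb has determined the polarimeter vector of
$\Lc\to pK^-\pi^+$~\cite{LHCbamp,LHCbfield}.

We add three results, which to our knowledge are new.
First, we obtain the antineutrino analysing power of the exclusive decay exactly, for
arbitrary form factors and Wilson coefficients, as one minus a sum of squares.
Second, we use it to prove that one unambiguous angle leaves at most $0.4\%$ of the
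information on $P$ to be gained by any other analysis, including a six-dimensional fit
with a perfectly known neutrino. The question left open in Ref.~\cite{FMOS} thus needs
neither such a fit nor a larger sample. An analogous statement holds for $\alpha$.
Third, we construct an unambiguous T-odd observable and compute its mean and variance.

Section~\ref{sec:ham} fixes the operator basis and section~\ref{sec:amp} gives the
amplitude. The decay density and the analysing powers follow in section~\ref{sec:dens},
the sensitivities in section~\ref{sec:sens} and the conclusions in
section~\ref{sec:concl}. The longer derivations are in the appendices.
All numbers come from evaluating closed formulae by hand; no simulation is used.

\section{Effective Hamiltonian for $b\to c\ell\nu$}
\label{sec:ham}

We use the basis of Ref.~\cite{FMOS},
\begin{align}
\mathcal H_{\rm eff}=\frac{4G_FV_{cb}}{\sqrt2}\Big[&
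\big((1+C_{V_L})\,\bar c_L\gamma^\mu b_L+C_{V_R}\,\bar c_R\gamma^\mu b_R\big)\,
\bar\ell_L\gamma_\mu\nu_L\nonumber\\
&+\big(C_{S_L}\,\bar c_Rb_L+C_{S_R}\,\bar c_Lb_R\big)\,\bar\ell_R\nu_L
+C_T\,\bar c_R\sigma^{\mu\nu}b_L\,\bar\ell_R\sigma_{\mu\nu}\nu_L\Big]+{\rm h.c.}
\end{align}
The coefficients are complex and vanish in the Standard Model (SM). We write
$g_{V,A}=1+C_{V_L}\pm C_{V_R}$ and $r=C_{V_R}/(1+C_{V_L})$.

\section{Decay amplitude}
\label{sec:amp}

Let $M$ and $m$ be the $\Lb$ and $\Lc$ masses, $M_\pm=M\pm m$, $Q_\pm=M_\pm^2-q^2$
and $\varepsilon=m_\ell/\sqrt{q^2}$.
In the $\Lb$ rest frame we take $z$ along the dilepton momentum, whose magnitude is
$k=\sqrt{Q_+Q_-}/2M$. The antineutrino lies in the $xz$ plane with positive $x$ component.
Its polar angle in the dilepton rest frame is $\vartheta$, and we set
$c=\cos(\vartheta/2)$, $s=\sin(\vartheta/2)$.
If $y$ is the rapidity of the $\Lc$ relative to the $\Lb$, the two baryons have rapidities
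$\eta$ and $\eta'=\eta+y$ in the dilepton frame, where
\begin{equation}
e^{\pm\eta}=\frac{M-me^{\mp y}}{\sqrt{q^2}},\qquad
e^{\pm\eta'}=\frac{Me^{\pm y}-m}{\sqrt{q^2}} .
\end{equation}

Both baryon spins are quantised along $z$. For each lepton helicity
$\lambda=\pm$ the amplitude is a $2\times2$ matrix, with rows labelled by the $\Lc$
spin and columns by the $\Lb$ spin. Up to the factor
$2\sqrt2\,G_FV_{cb}\sqrt{q^2-m_\ell^2}$, these matrices are (appendix~\ref{app:amp})
\begin{equation}
A_-=\begin{pmatrix}Z_+cs&T_+s^2\\-T_-c^2&-Z_-cs\end{pmatrix},\qquad
A_+=\begin{pmatrix}\frac12(J'_++Z'_+\cos\vartheta)&T'_+cs\\
T'_-cs&\frac12(J'_--Z'_-\cos\vartheta)\end{pmatrix}.
\label{eq:A}
\end{equation}
Here $T=t+\varepsilon\hat t$, $Z=z+\varepsilon\hat z$, $T'=\varepsilon t+\hat t$,
$Z'=\varepsilon z+\hat z$ and $J'=\varepsilon j+\hat j$. In terms of the helicity form
factors of Refs.~\cite{DLM,Datta},
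\begin{align}
t_\pm&=g_A\sqrt{Q_+}\,G_\perp\pm g_V\sqrt{Q_-}\,F_\perp,\nonumber\\
z_\pm&=\big(g_AM_-\sqrt{Q_+}\,G_+\pm g_VM_+\sqrt{Q_-}\,F_+\big)/\sqrt{q^2},\nonumber\\
j_\pm&=\big(g_VM_-\sqrt{Q_+}\,F_0\pm g_AM_+\sqrt{Q_-}\,G_0\big)/\sqrt{q^2},\nonumber\\
\hat t_\pm&=-4C_T\big(M_-\sqrt{Q_+}\,\tilde h_\perp\mp M_+\sqrt{Q_-}\,h_\perp\big)/\sqrt{q^2},
\label{eq:hel}\\
\hat z_\pm&=-4C_T\big(\sqrt{Q_+}\,\tilde h_+\mp\sqrt{Q_-}\,h_+\big),\nonumber\\
\hat j_\pm&=(C_{S_L}+C_{S_R})\frac{M_-\sqrt{Q_+}\,F_0}{m_b-m_c}
\mp(C_{S_L}-C_{S_R})\frac{M_+\sqrt{Q_-}\,G_0}{m_b+m_c}.\nonumber
\end{align}

\section{Decay density}
\label{sec:dens}

Any $\Lc$ decay mode is described by a polarimeter vector $\vec\alpha$, which is a
function of the daughter momenta with $|\vec\alpha|\le1$. The rate for a $\Lc$ of
polarisation $\vec P_c$ is proportional to $1+\vec\alpha\cdot\vec P_c$.
For an unpolarised $\Lc$ the vector has an isotropic probability distribution $d\mu$,
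and we define $\bar\alpha^2=\int|\vec\alpha|^2d\mu$.
For $pK_S^0$ one has $\vec\alpha=\alpha\hat p_p$, and for $pK^-\pi^+$ one has
$\bar\alpha\simeq0.662$~\cite{LHCbamp}.
With the three-body phase space, the density for a $\Lb$ of polarisation $\vec P$ is
\begin{equation}
d\Gamma=\frac{G_F^2|V_{cb}|^2\mathcal B_{\Lc}\,kq^2(1-\varepsilon^2)^2}{64\pi^3M^2}
\sum_\lambda\tr\!\big[(1+\vec\alpha\cdot\vec\tau)A_\lambda(1+\vec P\cdot\vec\tau)A_\lambda^\dagger\big]
\,dq^2\,d\!\cos\vartheta\,dR\,d\mu .
\label{eq:dens}
\end{equation}
The $\vec\tau$ are Pauli matrices, $dR$ is the normalised invariant measure on the
orientation of the axes $xyz$, and $\vec P$ and $\vec\alpha$ are resolved along these axes.
For $pK_S^0$ the rotation about $\vec P$ is trivial and six variables remain.
Equation~\eqref{eq:dens} also covers multibody $\Lc$ decays and any direction of $\vec P$.
We denote the unpolarised rate by $\R=\sum_\lambda\tr A_\lambda A_\lambda^\dagger$.
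Its average over $\cos\vartheta$ is $\Sigma/6$, where
\begin{equation}
\Sigma=\sum_\pm\Big(2|T_\pm|^2+|Z_\pm|^2+|T'_\pm|^2+\tfrac12|Z'_\pm|^2+\tfrac32|J'_\pm|^2\Big).
\label{eq:Sigma}
\end{equation}

\subsection{Analysing power of the antineutrino}

Let $\hat\nu$ be the antineutrino direction in the $\Lb$ rest frame. Its polar angle
satisfies $\tan(\theta_\nu/2)=e^{-\eta}s/c$. The $\Lb$ state with spin opposite to
$\hat\nu$ is $\xi=(-\sin\frac{\theta_\nu}2,\cos\frac{\theta_\nu}2)^T$, and we call
$\W_b=\sum_\lambda|A_\lambda\xi|^2$ the wrong-spin rate.
After integration over $d\mu$, the trace in Eq.~\eqref{eq:dens} is
$\R(1+\vec P\cdot\vec a)$ with $\vec a\cdot\hat\nu=1-2\W_b/\R$.
Rotations about $\hat\nu$ average the other components of $\vec a$ to zero. Hence
\begin{equation}
\frac1\Gamma\frac{d\Gamma}{d\Omega_\nu}=\frac{1+\kappa_b\,\vec P\cdot\hat\nu}{4\pi},
\qquad \kappa_b=1-2\av{\W_b/\R},
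\label{eq:nu}
\end{equation}
where $\av{\cdots}$ is an average over events. The same holds in any region of the
$(q^2,\vartheta)$ plane. Define
\begin{equation}
D_\pm=Z_\pm-e^{\pm\eta}T_\pm,\qquad D'_\pm=Z'_\pm-e^{\pm\eta}T'_\pm,\qquad
B_\pm=\tfrac12(Z'_\pm-J'_\pm).
\end{equation}
Applying the matrices \eqref{eq:A} to $\xi$ gives, with no approximation
(appendix~\ref{app:wrong}),
\begin{equation}
\boxed{\;\W_b=\sin^2\frac{\theta_\nu}2\Big(c^2s^2|D_+|^2+|B_+-c^2D'_+|^2\Big)
+\cos^2\frac{\theta_\nu}2\Big(c^2s^2|D_-|^2+|B_--s^2D'_-|^2\Big).\;}
\label{eq:Wb}
\end{equation}
For a massless lepton and vector operators, the integral over $\vartheta$ yields
\begin{equation}
1-\kappa_b(q^2)=2\,\frac{\omega|D_-|^2+(1-\omega)|D_+|^2}{\Sigma},\qquad
\omega=\frac{1-6v+3v^2+2v^3-6v^2\ln v}{(1-v)^4},
\label{eq:kb}
\end{equation}
with $v=e^{-2\eta}$. The lattice form factors of Ref.~\cite{DLM} then give
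(appendix~\ref{app:num})
\begin{equation}
\kappa_b\simeq0.998 .
\label{eq:kbnum}
\end{equation}
Three properties make this value robust.

\paragraph{Heavy-quark corrections.}
In the SM every square in Eq.~\eqref{eq:Wb} vanishes for a static $b$ quark, whatever the
charm and lepton masses (appendix~\ref{app:wrong}). Each term in the heavy-quark expansion
of $1-\kappa_b$ therefore contains at least two factors of $\alpha_s$ or
$\bar\Lambda/m_b$, where $\bar\Lambda$ is the energy of the light degrees of freedom.
No power of $1/m_c$ appears without them. The leading power correction is
\begin{equation}
\frac{2\W_b}{\R}=\frac{\bar\Lambda^2}{2m_b^2}\tanh^2\frac y2\,\sin^2\theta_\nu
\le\frac{\bar\Lambda^2}{2m_b^2}\frac{M_-^2}{M_+^2}\simeq0.003,
\label{eq:hq}
\end{equation}
for $\bar\Lambda\simeq0.8$~GeV and $m_b\simeq4.7$~GeV.
It involves none of the unknown $1/m^2$ form factors.

\paragraph{New physics.}
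In the heavy-quark limit all form factors equal one function $\zeta$, and
$M_\pm=m_b\pm m_c$. With $\rho_\pm=2\sqrt{Mm}\,\zeta e^{\pm y/2}$,
Eq.~\eqref{eq:hel} gives
\begin{gather}
D_\pm=\pm2C_{V_R}\rho_\mp\sinh\eta,\qquad D'_\pm=\varepsilon D_\pm,\nonumber\\
B_\pm=-\varepsilon C_{V_R}e^{\mp\eta}\rho_\mp
-\tfrac12\big[(C_{S_L}+4C_T)\rho_\mp+C_{S_R}\rho_\pm\big].
\end{gather}
The deficit is thus quadratic in NP in this limit. It vanishes if and only if
$C_{V_R}=C_{S_R}=0$ and $C_{S_L}=-4C_T$.

\paragraph{A general bound.}
Regard the amplitude as a vector whose squared norm is the width. Then
$\kappa_b=\cos2\psi$, where $\psi$ is the angle between this vector and the subspace of
amplitudes that annihilate $\xi$ at every point of phase space.
Suppose the true amplitude differs from a reference amplitude, with angle $\psi_0$, by a
remainder of relative norm $\delta<1$. The angle between the two amplitudes is at most
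$\arcsin\delta$. The triangle inequality for angles gives
\begin{equation}
\kappa_b\ge\cos(2\psi_0+2\arcsin\delta)\qquad
\text{for }\ \psi_0+\arcsin\delta\le\pi/2 .
\label{eq:stab}
\end{equation}
In the SM, $\Sigma$ is a positive combination of the squares of the six form factors.
If each of them changes by at most a fraction $\delta$, with any $q^2$ dependence, the
remainder therefore has relative norm at most $\delta$.
Equation~\eqref{eq:kbnum} corresponds to $\psi_0\simeq0.031$, so changes of $5\%$ leave
$\kappa_b>0.986$ and changes of $10\%$ leave $\kappa_b>0.965$.
The second bound also holds for any NP amplitude whose own width is below $1\%$ of the
SM width, including amplitudes with right-handed neutrinos.

\subsection{Polarisation of the $\Lc$}

Let $\hat\ell$ be the lepton direction in the $\Lc$ rest frame, and let $\kappa_c$ be the
mean $\Lc$ polarisation along it. Integration over $dR$ removes $\vec P$, so $\kappa_c$
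does not depend on the $\Lb$ polarisation. For a massless lepton and vector operators
(appendix~\ref{app:wrong}),
\begin{equation}
1-\kappa_c(q^2)=2\,\frac{\omega'|Z_--e^{-\eta'}T_+|^2+(1-\omega')|Z_+-e^{\eta'}T_-|^2}{\Sigma},
\label{eq:kc}
\end{equation}
where $\omega'$ is $\omega$ evaluated at $v=e^{-2\eta'}$.
In the SM both squares vanish in the heavy-quark limit, and the lattice form factors give
$\kappa_c\simeq0.98$.

The polarisation normal to the decay plane, along $\hat\ell\times\vec p_\nu$, is
$P_N=\tr(\tau_yA_-A_-^\dagger)/\R$. Under the same assumptions, Eqs.~\eqref{eq:A}
and~\eqref{eq:hel} give
\begin{equation}
\R P_N=2cs\,\im\big(c^2Z_+T_-^*+s^2T_+Z_-^*\big)
=\frac{2Mk\sin\vartheta}{\sqrt{q^2}}\big(M_+G_\perp F_++M_-G_+F_\perp\big)\im(g_Vg_A^*),
\label{eq:PN}
\end{equation}
with $\im(g_Vg_A^*)=2|1+C_{V_L}|^2\im r$. This is the T-odd term of
Refs.~\cite{Boer,Li}.

\section{Experimental sensitivity}
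\label{sec:sens}

We adopt the yields of Ref.~\cite{FMOS} for $9\,{\rm fb}^{-1}$ at LHCb. These are
$N=7.5\times10^6$ events with $\Lc\to pK^-\pi^+$ and twenty times fewer with
$\Lc\to pK_S^0$. As in that work, backgrounds and acceptance variations are neglected.

\subsection{Polarisation of the $\Lb$}

Parity conservation in production requires $\vec P=P\hat n$, with $\hat n$ along
$\vec p_{\Lb}\times\vec p_{\rm beam}$. Let $p_{\rm vis}=p_{\Lc}+p_\ell$ have mass $\mv$.
The antineutrino energy in the $\Lb$ frame is $E_\nu=(M^2-\mv^2)/2M$.
Since $\hat n$ is perpendicular to the flight direction, the component
$x=\hat n\cdot\vec p_\nu=-\hat n\cdot\vec p_{\rm vis}$ is the same in that frame and in
the laboratory. Therefore
\begin{equation}
X_b\equiv\hat n\cdot\hat\nu=\frac{x}{E_\nu}
=\frac{2M\,p_T^{\rm vis}\sin\Delta\phi}{M^2-\mv^2},
\label{eq:Xb}
\end{equation}
where $p_T^{\rm vis}$ is transverse to the beam and $\Delta\phi$ is the azimuth of
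$\vec p_{\rm vis}$ about the beam minus that of the flight direction.
Both neutrino solutions give the same $X_b$. By Eq.~\eqref{eq:nu}, its distribution is
exactly $(1+\kappa_bPX_b)/2$ on $[-1,1]$. The estimator
\begin{equation}
\hat P=\frac{3}{N\kappa_b}\sum_{\rm events}X_b
\qquad\text{has mean $P$ and variance}\qquad
\frac1N\Big(\frac3{\kappa_b^2}-P^2\Big).
\label{eq:est}
\end{equation}

We now bound what any other analysis can achieve. The Fisher information per event of the
distribution $(1+PX)/2$ is
\begin{equation}
\I_0(P)=\frac12\int_{-1}^1\frac{X^2\,dX}{1+PX}=\sum_{i\ge0}\frac{P^{2i}}{2i+3}.
\end{equation}
Let $\I_{\rm all}$ be the information on $P$ when every final-state momentum is known,
including those of the neutrino and the $\Lc$ daughters, and when all couplings and form
factors are known too. Then
\begin{equation}
\boxed{\;\kappa_b^2\,\I_0(\kappa_bP)=\I_{X_b}\le\I_{\rm all}\le\I_0(P).\;}
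\label{eq:sandwich}
\end{equation}
The equality follows from the distribution of $X_b$. The first inequality holds because
discarding variables cannot increase Fisher information.
For the second, note that the parent has spin $1/2$. The density of all the momenta is
therefore the unpolarised density times $1+P\,\hat n\cdot\vec a$, where $\vec a$ rotates
with the event and positivity requires $|\vec a|\le1$.
Under the unpolarised density, $\hat n\cdot\vec a/|\vec a|$ is uniform on $[-1,1]$ at
fixed $|\vec a|$. Averaging with that density,
\begin{equation}
\I_{\rm all}=\Big\langle\frac{(\hat n\cdot\vec a)^2}{1+P\,\hat n\cdot\vec a}\Big\rangle_0
=\big\langle|\vec a|^2\,\I_0(P|\vec a|)\big\rangle_0\le\I_0(P).
\end{equation}

For small $P$, Eq.~\eqref{eq:sandwich} reads $\kappa_b^2/3\le\I_{\rm all}\le1/3$.
The single variable $X_b$ thus retains at least $\kappa_b^2\simeq99.6\%$ of the
information. By the Cram\'er--Rao inequality, no unbiased estimator has an error smaller
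than that of Eq.~\eqref{eq:est} by more than about $0.2\%$.
The uncertainty on $\kappa_b$ enters only as a relative error on $P$, bounded by
Eq.~\eqref{eq:stab}.

The gain over Ref.~\cite{FMOS} has two origins. The fit there integrates over the two
angles that orient the decay relative to $\hat n$, and $P$ survives only in an
interference term proportional to $\alpha P$. Using $X_b$ on the same $pK_S^0$ sample
reduces the error by a factor of about $45$. In addition, $X_b$ needs no analysis of the
$\Lc$ decay, so it applies to the larger $pK^-\pi^+$ sample. The total factor is then
about $200$.

\paragraph{Vertex resolution.}
An error $\delta\phi$ on the azimuth of the flight direction replaces $x$ by
$x'=x\cos\delta\phi+p_T^{\rm vis}\cos\Delta\phi\,\sin\delta\phi$.
Assume that $\delta\phi$ is symmetric about zero and independent of the decay variables.
Let $d=\av{\cos\delta\phi}$, and let $\sigma_x^2$ be the mean of
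$(p_T^{\rm vis}\sin\delta\phi)^2$ at fixed $\mv$.
At fixed $\mv$, the mean of $x'$ is $d\,\kappa_bPE_\nu/3$ and the mean of $x'^2$ is at most
$E_\nu^2/3+\sigma_x^2$, with $\kappa_b$ evaluated at that mass.
Weighting $x'$ by $\kappa_bE_\nu/(E_\nu^2+3\sigma_x^2)$ gives an unbiased estimator with
\begin{equation}
\sigma_P^2\le\frac{3}{Nd^2}
\Big\langle\frac{\kappa_b^2E_\nu^2}{E_\nu^2+3\sigma_x^2}\Big\rangle^{-1}.
\label{eq:res}
\end{equation}
No migration matrix is needed. Even a smearing as wide as the distribution of $x$ itself,
$3\sigma_x^2=E_\nu^2$, costs only a factor $\sqrt2/d$.

\subsection{Decay asymmetry of the $\Lc$}

Let $X_c=\hat p_p\cdot\hat\ell$ be the cosine of the proton--lepton angle in the $\Lc$
rest frame. It requires neither the neutrino nor the flight direction, and its
distribution is $(1+\kappa_c\alpha X_c)/2$.
The complete density depends on $\alpha$ only through the factor
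$1+\alpha\,\hat p_p\cdot\vec P_c$, where $|\vec P_c|\le1$ and $\hat p_p$ is isotropic at
$\alpha=0$. The proof of Eq.~\eqref{eq:sandwich} therefore carries over:
\begin{equation}
\kappa_c^2\,\I_0(\kappa_c\alpha)=\I_{X_c}\le\I_{\rm all}\le\I_0(\alpha).
\end{equation}
For any $\alpha$ this gives $\sigma_\alpha\le\sqrt{3/N}/\kappa_c=2.9\times10^{-3}$.
The four-dimensional fit of Ref.~\cite{FMOS} was thus already near the limit, and one
visible angle matches it. The relative error on $\kappa_c$ must be added to that on
$\alpha$.

\subsection{Phase of the right-handed coupling}

The normal to the decay plane depends on which neutrino solution is chosen, so $P_N$
cannot be read off directly. Instead, let $K$ be the four-vector equal to
$(0,\vec\alpha\times\hat\ell)$ in the $\Lc$ rest frame, and define
\begin{equation}
X_N=-\frac{\vec K_\perp\cdot\vec p_{{\rm vis}\perp}}{\gamma E_\nu},\qquad
\gamma=\frac{M^2+\mv^2}{2M\mv}.
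\label{eq:XN}
\end{equation}
Here $\perp$ denotes laboratory components transverse to the flight direction, so $X_N$ is
unambiguous. Let $\Theta$ be the lepton--antineutrino angle in the rest frame of
$p_{\rm vis}$. For any couplings, any lepton mass and any transverse $\Lb$ polarisation,
appendix~\ref{app:triple} shows that
\begin{equation}
\av{X_N}=\frac{2\bar\alpha^2}{9}\av{P_N\sin\Theta},\qquad
\av{X_N^2}=\frac{\bar\alpha^2}{45}
\Big\langle8\sin^2\Theta+\frac{1+\cos^2\Theta}{\gamma^2}\Big\rangle\le\frac{\bar\alpha^2}5 .
\label{eq:mom}
\end{equation}
For a massless lepton and vector operators, Eq.~\eqref{eq:PN} gives
$\av{P_N\sin\Theta}=\mathcal S\,\im r$ to first order in $r$. The same appendix shows that
\begin{equation}
\mathcal S\ge\av{\mathcal S_0},\qquad
\mathcal S_0(q^2)=\frac{32M^2k^2\,(M_+G_\perp F_++M_-G_+F_\perp)}{\Phi_{\max}\,\Sigma},
\label{eq:S}
\end{equation}
where $\Sigma$ takes its SM value and $\Phi_{\max}=42.0~{\rm GeV}^3$.
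The lattice form factors give $\av{\mathcal S_0}\simeq0.96$. The sample mean of $X_N$ in
the $pK^-\pi^+$ mode therefore determines $\im r$ with
\begin{equation}
\sigma_{\im r}\le\frac{9}{2\sqrt{5N}\,\bar\alpha\,\av{\mathcal S_0}}\simeq1.2\times10^{-3}.
\end{equation}
Form factors only rescale this signal and cannot create it. Electromagnetic rescattering,
which we have not computed, gives a CP-even contribution and is separated by comparing
$\Lb$ with $\bar\Lambda_b$ decays.
For reference, LHCb has measured $\im C_{V_R}=0.005\pm0.013\pm0.012$ in
$B^0\to D^{*-}\mu^+\nu$ with $3\,{\rm fb}^{-1}$~\cite{LHCbWC}.
Table~\ref{tab:res} collects the results.

\begin{table}[ht]
\centering
\caption{Statistical uncertainties for small $P$ and $\alpha$. The last column is the
Cram\'er--Rao limit for any analysis of the same events. Vertex smearing is included in
Ref.~\cite{FMOS} but not in the last two columns. Its effect on $P$ is bounded by
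Eq.~\eqref{eq:res}, it has no effect on $\alpha$, and it has not been evaluated for
$\im r$.}
\label{tab:res}
\medskip
\begin{tabular}{llccc}
\hline\hline
Parameter&$\Lc$ mode&Ref.~\cite{FMOS}&This work&Limit\\\hline
$P$&$pK_S^0$&$0.13$&$2.83\times10^{-3}$&$2.83\times10^{-3}$\\
$P$&$pK^-\pi^+$&--&$6.34\times10^{-4}$&$6.32\times10^{-4}$\\
$\alpha$&$pK_S^0$&$0.003$&$2.9\times10^{-3}$&$2.8\times10^{-3}$\\
$\im r$&$pK^-\pi^+$&--&$\lesssim1.2\times10^{-3}$&--\\\hline\hline
\end{tabular}
\end{table}

\section{Conclusions}
\label{sec:concl}

The dependence of the six-fold density on the $\Lb$ polarisation is almost entirely
contained in one angle, and this angle is unaffected by the neutrino ambiguity.
The information that can lie elsewhere is bounded by the sum of squares in
Eq.~\eqref{eq:Wb}, which is of second order in the breaking of $b$-quark spin symmetry.
With the data already considered in Ref.~\cite{FMOS}, the statistical uncertainty on $P$
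becomes $6.3\times10^{-4}$. This is about two hundred times smaller than projected there,
and more than fifty times smaller than that of the $J/\psi\Lambda$ measurement.
Two further unambiguous variables give the $\Lc$ decay asymmetry and the imaginary part of
the right-handed coupling.

We have not improved the projections of Ref.~\cite{FMOS} for the real parts of the Wilson
coefficients. Our uncertainties are statistical. At this precision a measurement must also
control left--right detector asymmetries, the acceptance, feed-down from excited charm
baryons and photon radiation, none of which is estimated here.

\appendix

\section{Derivation of the amplitudes}
\label{app:amp}

We work in the chiral basis and the dilepton rest frame. The matrices $\vec\tau$ act on the
baryon spin and $\vec\sigma$ on the lepton spinors. Both baryons move along $-z$, so the
chiral components of their spinors are
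\[
u_{b\,L,R}=\sqrt M\,e^{\pm\eta\tau_z/2}\chi_b,\qquad
u_{c\,L,R}=\sqrt m\,e^{\pm\eta'\tau_z/2}\chi_c .
\]
The antineutrino has energy $E^*=(q^2-m_\ell^2)/(2\sqrt{q^2})$ and spinor
$v_L=\sqrt{2E^*}\,(-s,c)^T$. The lepton spinors are
\[
\lambda=-:\ \ u_L=(q^2)^{1/4}(c,s)^T,\ \ u_R=\varepsilon u_L;\qquad
\lambda=+:\ \ u_R=(q^2)^{1/4}(-s,c)^T,\ \ u_L=\varepsilon u_R .
\]
The matrix element has the form $u_L^\dagger Hv_L+u_R^\dagger\hat Hv_L$, where $H$ comes
from the vector operators and $\hat H$ from the others. Neither depends on $\vartheta$.
Conservation of angular momentum about $z$ restricts them, as matrices in baryon spin, to
\begin{equation}
H=\begin{pmatrix}\frac12(j_+-z_+\sigma_z)&-t_+\sigma_-\\
-t_-\sigma_+&\frac12(j_-+z_-\sigma_z)\end{pmatrix},\qquad
\sigma_\pm=\tfrac12(\sigma_x\pm i\sigma_y),
\label{eq:H}
\end{equation}
and to the same form with hats for $\hat H$. Inserting the lepton spinors gives
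Eq.~\eqref{eq:A}.

For point-like baryons, the five operators contribute $\sqrt{Mm}$ times
\begin{gather*}
V_L:\ e^{\eta'\tau_z/2}(1-\vec\tau\cdot\vec\sigma)\,e^{\eta\tau_z/2},\qquad
V_R:\ e^{-\eta'\tau_z/2}(1+\vec\tau\cdot\vec\sigma)\,e^{-\eta\tau_z/2},\\
S_{L,R}:\ e^{\mp y\tau_z/2},\qquad
T:\ 4\,e^{-\eta'\tau_z/2}\,\vec\tau\cdot\vec\sigma\,e^{\eta\tau_z/2}.
\end{gather*}
We compare these with Eq.~\eqref{eq:H} and use
\begin{equation}
2\sqrt{Mm}\,e^{\pm y/2}=\sqrt{Q_+}\pm\sqrt{Q_-},\qquad
2\sqrt{Mm}\,e^{\pm(\eta+y/2)}=\frac{M_-\sqrt{Q_+}\pm M_+\sqrt{Q_-}}{\sqrt{q^2}} .
\end{equation}
The result is Eq.~\eqref{eq:hel} with unit form factors and $m_b\pm m_c=M_\pm$.
By the definition of the helicity form factors~\cite{DLM,Datta}, each helicity projection
of the vector, axial and tensor currents is the point-like projection times one form
factor. The scalar currents follow from the equations of motion. This gives
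Eq.~\eqref{eq:hel} in general.

As a check, the ten amplitudes $I_i$ of Ref.~\cite{FMOS}, divided by their common factor
$b_l$, are
\[
(I_1,\dots,I_{10})/b_l=\big(\sqrt2T'_-,\ \sqrt2T'_+,\ \sqrt2T_+,\ \sqrt2T_-,\
Z'_+,\ Z'_-,\ -Z_-,\ Z_+,\ J'_+,\ -J'_-\big).
\]
With $\theta_l=\vartheta$, the two-fold density of that paper is proportional to $\R$.

\section{Wrong-spin rates}
\label{app:wrong}

The state $\xi$ is $(-e^{-\eta/2}s,\ e^{\eta/2}c)^T/\sqrt{e^\eta c^2+e^{-\eta}s^2}$.
Using $\cos\vartheta=2c^2-1=1-2s^2$ in Eq.~\eqref{eq:A},
\begin{equation}
A_-\xi=-cs\begin{pmatrix}D_+\sin\frac{\theta_\nu}2\\[2pt]D_-\cos\frac{\theta_\nu}2\end{pmatrix},
\qquad
A_+\xi=\begin{pmatrix}(B_+-c^2D'_+)\sin\frac{\theta_\nu}2\\[2pt]
-(B_--s^2D'_-)\cos\frac{\theta_\nu}2\end{pmatrix}.
\end{equation}
The sum of the squared norms is Eq.~\eqref{eq:Wb}.
For a massless lepton and vector operators, $A_+=0$. The variable $u=c^2$ is uniform on
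$[0,1]$, and $\cos^2(\theta_\nu/2)=u/[u+v(1-u)]$. Equation~\eqref{eq:kb} follows from
\begin{equation}
6\int_0^1u(1-u)\,du=1,\qquad 6\int_0^1\frac{u^2(1-u)}{u+v(1-u)}\,du=\omega .
\end{equation}

In the $\Lc$ frame a massless lepton has azimuth $\pi$ and a polar angle given by
$\tan(\theta_\ell/2)=e^{-\eta'}c/s$. The $\Lc$ state with spin opposite to $\hat\ell$ is
$\xi'=(\sin\frac{\theta_\ell}2,\cos\frac{\theta_\ell}2)^T$, and
\begin{equation}
\xi'^\dagger A_-=cs\,\Big((Z_+-e^{\eta'}T_-)\sin\tfrac{\theta_\ell}2,\ \
-(Z_--e^{-\eta'}T_+)\cos\tfrac{\theta_\ell}2\Big).
\end{equation}
The same integrals, now with $u=s^2$, give Eq.~\eqref{eq:kc}.

For a static $b$ quark and arbitrary charm mass, the light degrees of freedom of the $\Lb$
have spin zero. The SM hadronic current is then $\bar\Psi\gamma^\mu P_Lu_b$ for some Dirac
spinor $\Psi$~\cite{MRR}. The identity
$\bar\sigma^\mu_{ab}\,\bar\sigma_{\mu\,cd}=2\epsilon_{ac}\epsilon_{bd}$ turns the amplitude
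into
\begin{equation}
2\det(\Psi_L^*,u_{\ell L}^*)\,\det(u_{bL},v_L).
\label{eq:fierz}
\end{equation}
In the $\Lb$ rest frame $v_L\propto\xi$ and $u_{bL}\propto\chi_b$. The second determinant
vanishes for $\chi_b=\xi$, so $\W_b=0$ for every $\Psi$ and every lepton mass.

At order $1/m_b$, apart from a rescaling of $\zeta$, the spinor $u_b$ is replaced
by~\cite{GGW}
\[
\Big[1+\frac{\bar\Lambda}{2m_b}\,\frac{w-\gamma\cdot v'}{w+1}\Big]u_b ,
\]
where $v'$ is the $\Lc$ four-velocity and $w=\cosh y$.
In the $\Lb$ frame this multiplies $u_{bL}$ by $1-\beta\tau_z$, with
$\beta=(\bar\Lambda/2m_b)\tanh(y/2)$. The matrix element of $\tau_z$ between the states
along and opposite to $\hat\nu$ has modulus $\sin\theta_\nu$. Equation~\eqref{eq:fierz} then
gives $\W_b/\R=\beta^2\sin^2\theta_\nu$ at leading order, which is Eq.~\eqref{eq:hq}.

\section{Moments of the triple product}
\label{app:triple}

The variable $X_N$ is unchanged when the decay is rotated about the flight direction
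$\hat f$. A transverse $\Lb$ polarisation therefore drops out of its moments, and we may
take $\hat f$ to be isotropic relative to the decay.
Transverse components are the same in the laboratory and in the $\Lb$ frame. In the latter,
\[
\gamma X_N=\vec K\cdot\hat\nu-(\vec K\cdot\hat f)(\hat\nu\cdot\hat f).
\]
The averages $\overline{f_if_j}=\delta_{ij}/3$ and
$\overline{f_if_jf_kf_l}=(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/15$
give
\begin{equation}
\gamma\overline{X_N}=\tfrac23\,\vec K\cdot\hat\nu,\qquad
\gamma^2\overline{X_N^2}=\tfrac1{15}\big[7(\vec K\cdot\hat\nu)^2+|\vec K|^2\big].
\label{eq:favg}
\end{equation}

In the $\Lc$ frame choose a right-handed triad $(e_1,e_2,\hat\ell)$ with $e_2$ along
$\hat\ell\times\vec p_\nu$. Then $K=\alpha_2e_1-\alpha_1e_2$.
A boost along $\hat\ell$ leads to the rest frame of $p_{\rm vis}$ and leaves $e_1$ and $e_2$
unchanged. In that frame $e_1$ has component $\sin\Theta$ along the antineutrino.
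A boost along the antineutrino with Lorentz factor $\gamma$ then leads to the $\Lb$ frame,
where
\[
\vec K\cdot\hat\nu=\alpha_2\gamma\sin\Theta,\qquad
|\vec K|^2=\alpha_1^2+\alpha_2^2(\gamma^2\sin^2\Theta+\cos^2\Theta).
\]
Under the distribution $(1+\vec\alpha\cdot\vec P_c)\,d\mu$, the mean of $\alpha_2$ is
$\bar\alpha^2P_N/3$ and the mean of each $\alpha_i^2$ is $\bar\alpha^2/3$.
Substitution in Eq.~\eqref{eq:favg} gives the two equalities in Eq.~\eqref{eq:mom}.
The inequality follows from $\gamma\ge1$.

For $m_\ell=0$, we evaluate the Gram determinant of $p_{\Lc}$, $p_\ell$ and $p_\nu$ in the
dilepton frame and in the rest frame of $p_{\rm vis}$. Equating the results gives
\begin{equation}
\sin\Theta=\frac{2Mk\sqrt{q^2}\,\sin\vartheta}{\Phi},\qquad
\Phi=\frac{(\mv^2-m^2)(M^2-\mv^2)}{\mv}.
\end{equation}
The function $\Phi$ is largest at $\mv^2=15.8~{\rm GeV}^2$, where it does not exceed
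$\Phi_{\max}=42.0~{\rm GeV}^3$. The form factors are positive, so the coefficient of $\im r$
in Eq.~\eqref{eq:PN} is non-negative. Replacing $\Phi$ by $\Phi_{\max}$ therefore gives a
lower bound on $\mathcal S$. Averaging $\sin^2\vartheta$ to $2/3$ and dividing by
$\Sigma/6$ gives Eq.~\eqref{eq:S}.

\section{Numerical evaluation}
\label{app:num}

We take $M=5.6196$~GeV, $m=2.2865$~GeV and the central values of the nominal fit of
Ref.~\cite{DLM}. Each form factor is
\[
\frac{a_0+a_1\mathsf z}{1-q^2/m_*^2},\qquad
\mathsf z=\frac{\sqrt{m_*^2-q^2}-\sqrt{m_*^2-M_-^2}}{\sqrt{m_*^2-q^2}+\sqrt{m_*^2-M_-^2}} .
\]
For $F_+$ and $F_\perp$, $m_*=6.332$~GeV and $(a_0,a_1)=(0.8146,-4.899)$ and
$(1.078,-6.417)$. For $G_+$ and $G_\perp$, $m_*=6.768$~GeV and
$(a_0,a_1)=(0.6847,-4.431)$ and $(0.6847,-4.463)$.
A more recent lattice calculation~\cite{Lat26} can be inserted in the same formulae, and
Eq.~\eqref{eq:stab} limits its effect on $\kappa_b$.
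We neglect the muon mass, whose effect in the SM carries a factor $m_\mu^2/q^2$.

The rate is $d\Gamma/dy=G_F^2|V_{cb}|^2m^3\,\mathsf w/24\pi^3$, with
$\mathsf w=q^2\Sigma\sinh^2y/4Mm$ and $0\le y\le y_{\max}=\ln(M/m)$.
Table~\ref{tab:num} lists Eqs.~\eqref{eq:kb}, \eqref{eq:kc} and \eqref{eq:S} at five
equally spaced points. The averages are Simpson-rule estimates with weight $\mathsf w$.
The same rule gives $\Gamma/|V_{cb}|^2=21.6~{\rm ps}^{-1}$, to be compared with
$21.5~{\rm ps}^{-1}$ in Ref.~\cite{DLM}.

\begin{table}[ht]
\centering
\caption{SM values for a massless lepton.}
\label{tab:num}
\medskip
\begin{tabular}{lcccccc}
\hline\hline
$y/y_{\max}$&$0$&$1/4$&$1/2$&$3/4$&$1$&Average\\\hline
$q^2$ [GeV$^2$]&11.11&10.46&8.47&5.04&0&\\
$F_+$&1.127&1.065&0.897&0.666&0.418&\\
$F_\perp$&1.491&1.410&1.189&0.884&0.559&\\
$G_+$&0.904&0.861&0.740&0.569&0.377&\\
$G_\perp$&0.904&0.860&0.740&0.567&0.375&\\
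$\mathsf w$ [GeV$^2$]&0&2.61&8.63&12.5&9.02&\\\hline
$10^3(1-\kappa_b)$&0&0.05&0.52&2.2&5.2&1.9\\
$10^3(1-\kappa_c)$&0&5.7&16&20&5.2&16\\
$\mathcal S_0$&0&0.29&0.92&1.28&0&0.96\\\hline\hline
\end{tabular}
\end{table}

\end{document}
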